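\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ok}{\mathfrak{o}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
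\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ebf}{\mathbf{e}}

\begin{document}
\title[Petersson inner products of Hecke's cusp forms]{Petersson Inner Products of Cusp Forms Associated to Totally Real Quadratic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Petersson inner product of any two of Hecke's weight one theta series attached to an anisotropic, totally indefinite binary quadratic space over a totally real field. The answer involves a relative regulator and finitely many zeta values, which over $\Qb$ are Rademacher symbols. We also decide exactly when the norm of the vector-valued series is zero, and over $\Qb$ we do the same for each component.
\end{abstract}
\maketitle

\section{Introduction}

To each coset $L+h\subset L^\vee$ of an even lattice $L$ in a real quadratic field, Hecke's construction \cite{He} attaches a cusp form $\vartheta_h$ of weight one. When $L$ is an ideal of the maximal order, Li \cite{Li} expressed the Petersson norm of the vector $\vartheta_L=(\vartheta_h)_h$ through a regulator and two Rademacher symbols. This gives the trace of the Gram matrix of the $\vartheta_h$. We determine every entry of that matrix, for every lattice, and with $\Qb$ replaced by any totally real field. We then find all cases in which the norm is zero.

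Let $k$ be totally real of degree $n$, with integers $\ok$, different $\df$, discriminant $d_k$ and absolute norm $\Nc$. Let $F/k$ be a totally real quadratic extension with conjugation $'$ and norm $\Nm$, and put $Q=\Nm/N$ for a totally positive $N\in k$. Extend each real embedding of $k$ to an embedding $\lambda\mapsto\lambda_j$ of $F$, and set $\sgn(\lambda)=\prod_{j=1}^n\sgn(\lambda_j)$.

Let $L\subset F$ be any $\ok$-lattice with $Q(L)\subset\df^{-1}$, let $L^\vee$ be its dual for $\mathrm{tr}_{k/\Qb}\circ Q$, and put $\Delta=|L^\vee/L|$. Fix a group $E\cong\Zb^n$ of totally positive units of relative norm one that preserves each coset in $L^\vee/L$. Its regulator $R$ is the covolume of $\log E=\{(\log\varepsilon_j)_j\}$ in $\Rb^n$. For $h\in L^\vee/L$, the series
\[
\vartheta_h(\tau)=\sum_{\lambda\in(L+h)/E,\ Q(\lambda)\gg0}\sgn(\lambda)\,\ebf\Big(\sum_jQ(\lambda)_j\tau_j\Big),\qquad \tau=u+iv\in\Hc^n,
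\]
with $\ebf(x)=e^{2\pi ix}$, is a cusp form of parallel weight one on a congruence subgroup $\Gamma'$ of $\Gamma=\SL_2(\ok)$. We put
\[
\langle f,g\rangle=\frac{\vol(\Gamma\backslash\Hc^n)}{\vol(\Gamma'\backslash\Hc^n)}\int_{\Gamma'\backslash\Hc^n}f\bar g\,\prod_jv_j\frac{du_jdv_j}{v_j^2},\qquad
\|\vartheta_L\|^2=\sum_h\langle\vartheta_h,\vartheta_h\rangle .
\]

The order $\Oc=\ok+N^{-1}\df LL'$ acts on $L$, and its discriminant $\mf\subset\ok$ has norm $\Delta$. In \S\ref{s:zeta} we attach to each lattice $\Lambda\subset F$ a rational number $\Psi(\Lambda)$. For $k=\Qb$ it is the Rademacher symbol of the generator of $E$ acting on $\Lambda$. Let $\Pb(\Lambda)$ be the projective line of the free $\ok/\mf$-module $\Lambda/\mf\Lambda$. For $z\in\Pb(\Lambda)$ put
\begin{equation}\label{e:Psiz}
\Psi(\Lambda,z)=\frac1{\Delta^2\prod_{\pr\mid\mf}(1-\Nc\pr^{-2})}\sum_{\af\mid\mf}\mu(\mf/\af)\,\Nc\af\;\Psi(\ok z+\af\Lambda).
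\end{equation}
Given $h_1,h_2\in L^\vee/L$, define weights on $\Pb(\Oc)$ and $\Pb(L)$ by
\begin{align*}
w_0(z)&=\#\{x\in\mf^{-1}L/L:\ xz\equiv h_1,\ xz'\equiv h_2\bmod L\},\\
w_1(x)&=\#\{z\in\mf^{-1}\Oc/\Oc:\ xz\equiv h_1,\ -xz'\equiv h_2\bmod L\}.
\end{align*}

\begin{thm}\label{t:main}
For every $L$ and all $h_1,h_2\in L^\vee/L$,
\begin{equation}\label{e:gram}
\langle\vartheta_{h_1},\vartheta_{h_2}\rangle=\frac{\sqrt{d_k}\,R}{3\cdot4^n\Delta}\bigg(\sum_{z\in\Pb(\Oc)}w_0(z)\Psi(\Oc,z)+(-1)^n\sum_{x\in\Pb(L)}w_1(x)\Psi(L,x)\bigg).
\end{equation}
In particular,
\begin{equation}\label{e:norm}
\|\vartheta_L\|^2=\frac{\sqrt{d_k}\,R}{3\cdot4^n}\big(\Psi(\Oc)+(-1)^n\Psi(L)\big).
\end{equation}
\end{thm}

\begin{rmk}
Theorem 1.1 of \cite{Li} is \eqref{e:norm} for $k=\Qb$ and $L$ an ideal of the maximal order. The two symbols there are $-\Psi(\Oc)$ and $\Psi(L)$. Any two cosets of any two lattices in $F$ are unions of cosets in $L^\vee/L$ for a small $L$, so \eqref{e:gram} covers all pairs of Hecke's series on $(F,Q)$.
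\end{rmk}

The formula does not show when its two terms cancel. To settle this, let $\Oc_L$ be the multiplier ring of $L$, and let $\kappa\subset\ok$ be the ideal generated by $\df Q(L)$. Write $F^+$ for the elements of positive absolute norm and use hats for finite adeles. The group $G=\hat F^\times/F^+\hat k^\times\hat\Oc^\times$ is finite, and for $k=\Qb$ it is the narrow class group of $\Oc$.

\begin{thm}\label{t:zero}
We have $\vartheta_L=0$ if and only if, for some $z\in F$ of negative absolute norm and some fractional ideal $\cf$ of $k$, one of the following holds:
\begin{itemize}
\item[(a)] $\Oc=z\cf\Oc$;
\item[(b)] $L^\vee=z\cf\Oc_L$, and $F_\pr^\times$ has trivial image in $G$ for every $\pr\mid\kappa$.
\end{itemize}
If $\vartheta_L\ne0$, $\kappa=\ok$ and $E$ is as large as possible, then for every $\epsilon>0$
\[
\Delta^{1/2-\epsilon}R\ll_{k,\epsilon}\|\vartheta_L\|^2\ll_{k,\epsilon}\Delta^{1/2+\epsilon}R .
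\]
\end{thm}

The lower bound is ineffective. For $k=\Qb$ we regard $\kappa$ as a positive integer. Then (a) says that $x^2-\Delta y^2=-4$ has an integral solution. Condition (b) says that $L$ represents $\kappa$ and that the primes of $F$ dividing $\kappa$ split completely in the narrow ring class field of discriminant $\Delta$.

For a single component over $\Qb$, Hecke \cite[Satz 1]{He} gave a sufficient condition for vanishing, and Polishchuk \cite[\S2.1]{Po} asked for one that is also necessary. Call an isometry of $(F,Q)$ \emph{odd} if it exchanges the two halves of the cone $Q>0$.

\begin{thm}\label{t:coset}
Let $k=\Qb$ and $h\in L^\vee$. Let $S$ consist of the primes $p$ with $h\notin\kappa L_p^\vee$, together with $2$ if $16\mid\Delta/\kappa^2$ and $2h\notin L_2$. Then $\vartheta_h=0$ if and only if for each $\lambda\in L+h$ there is an odd isometry $g$ with
\[
g\lambda\in L+h\qquad\text{and}\qquad g(L_p+h)=L_p+h\quad\text{for all }p\notin S.
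\]
\end{thm}

If $S$ is empty, the condition is that an odd isometry preserves $L+h$. Examples \ref{x:2} and \ref{x:5} show that neither kind of prime can be left out of $S$. The second also gives a negative answer to a non-vanishing question in \cite{Po}. We have not extended Theorem \ref{t:coset} to $k\ne\Qb$.

In Hecke's example $L=\sqrt{12}\,\Zb[\sqrt3]$, $N=12$, $E=(7+4\sqrt3)^\Zb$, one has $\vartheta_1=\eta^2$. For $h_1=h_2=1$ the two sums in \eqref{e:gram} are $6$ and $-6$. Thus $\langle\eta^2,\eta^2\rangle=\frac16\log(2+\sqrt3)$, as in \cite{Li}. The form $3(a^2-6b^2)$ is an instance of (b) with $\kappa>1$. Indeed $3=\Nm(3+\sqrt6)$, and the discriminants $24$ and $216$ both have narrow class number two.

Li's proof computes the Fourier expansion of a theta lift to $\mathrm O(2,2)$. Ehlen \cite{Eh} had earlier used such a lift for definite binary lattices. We use the Rankin--Selberg method instead. By Hilbert's Theorem 90, two vectors of equal norm can be written as $xz$ and $xz'$, which is an elementary form of the splitting of $\mathrm{SO}(2,2)$ used in both papers. The Rankin--Selberg series then becomes a finite sum of products of two zeta functions. In each product with a pole, one factor supplies $R$ and the other supplies $\Psi$.

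For newforms, the Petersson norm is classically an $L$-value \cite{Sh}. The Rallis inner product formula \cite{GQT} gives the inner products of theta lifts of characters in terms of $L$-values and local integrals. Theorem \ref{t:main} can be viewed as a closed form of it for cosets, with arbitrary ramification. Over $\Qb$, inner products with $\vartheta_L$ can also be expressed through the principal parts of the harmonic Maass forms of Charollois and Li \cite{CL}. Li and Schwagenscheidt \cite{LS} improved the bounds on the denominators of those forms.

Section \ref{s:setup} collects the classical facts we need. Section \ref{s:calc} contains the lemmas on lattices and zeta functions, and \S\ref{s:proof} proves the three theorems.

\section{Setup.}\label{s:setup}

\subsection{Lattices and Orders.}\label{s:lat}
Let $\vol(\Lambda)$ be the covolume of a lattice $\Lambda$ in $F\otimes\Rb=\Rb^{2n}$. A subscript $\pr$ denotes completion at a prime of $k$. A vector of $\Lambda_\pr$ is \emph{primitive} if it is not in $\pr\Lambda_\pr$. In local arguments we multiply $Q$ by a generator of $\df_\pr$. Then $L_\pr^\vee$ is the $\ok_\pr$-dual of $L_\pr$ for $(x,y)=\Tr(xy')/N$.

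Let $x,y$ be a basis of $L_\pr$, and put
\[
a=Q(x),\quad b=(x,y),\quad c=Q(y),\quad \omega=xy'/N,\quad\theta=\omega-\omega'.
\]
Then $\omega^2-b\omega+ac=0$, $\omega y=cx$ and $\omega'x=ay$. The basis dual to $x,y$ is $-y/\theta,\ x/\theta$. Hence
\[
\Oc_\pr=\ok_\pr[\omega],\qquad \Oc_\pr L_\pr=L_\pr,\qquad L_\pr^\vee=\theta^{-1}L_\pr,\qquad\mf_\pr=(\theta^2).
\]
The trace dual of $\Oc_\pr$ is $\theta^{-1}\Oc_\pr$. We may choose $x$ so that $a$ generates $\kappa_\pr$. Then $L_\pr=x\,\ok_\pr[\omega/a]$, so $L$ is locally principal over $\Oc_L$, and $\Oc=\ok+\kappa\Oc_L$. Comparing Gram determinants gives
\begin{equation}\label{e:vol}
\vol(\Oc)=d_k\sqrt\Delta,\qquad\vol(L)=\Nc(N)\sqrt\Delta .
\end{equation}

\subsection{Hecke's Cusp Forms.}
For $t\in\Rb^n$, set $p_j^\pm=(\lambda_je^{-t_j}\pm\lambda_j'e^{t_j})/\sqrt{N_j}$ and
\[
\Theta_h(\tau,t)=\sum_{\lambda\in L+h}\prod_j\sqrt{v_j}\,p_j^+\,\ebf\big(\tfrac14(p_j^+)^2\tau_j-\tfrac14(p_j^-)^2\bar\tau_j\big).
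\]
By the theory of the Weil representation \cite{We}, these kernels have parallel weight one on a congruence subgroup, and $\Gamma$ acts on them by unitary matrices. Any element of $\SL_2(k)$ takes them to combinations of kernels of the same kind. For $\lambda\neq0$, the $j$-th factor has integral $\frac12(\sgn\lambda_j+\sgn\lambda_j')\,\ebf(Q(\lambda)_j\tau_j)$ over $t_j\in\Rb$ (see \cite[\S2]{CL}). So $\vartheta_h$ is the integral of $\Theta_h$ over $\Rb^n/\log E$, and it is a cusp form.

We use the Rankin--Selberg formula in the following form (cf.\ \cite[\S4]{Sh}).

\begin{lemma}\label{l:RS}
Let $f_1,f_2$ be cusp forms of parallel weight one with coefficients $a_1(\nu),a_2(\nu)$. Suppose $a_1\bar a_2$ is invariant under $U^2$, where $U\subset\ok^\times$ has finite index. Let $\rho$ be the Lebesgue measure of $\{\nu\in\Rb_{>0}^n:\prod\nu_j\le1\}/U^2$. Then
\[
\langle f_1,f_2\rangle=\frac{2d_k^{3/2}\zeta_k(2)}{4^n\pi^{2n}\rho}\Res_{s=1}D(s),\qquad D(s)=\sum_{\nu\gg0\bmod U^2}\frac{a_1(\nu)\overline{a_2(\nu)}}{\Nc\nu^{s}}.
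\]
\end{lemma}

\begin{proof}
Since $D/\rho$ does not depend on $U$, we may take $\Gamma'$ principal and $U$ the group of units congruent to $1$ modulo its level. Let $w$ be the covolume of the translations in $\Gamma'$. The Eisenstein series of $\prod v_j^s$ has at $s=1$ the residue
\[
\vol\big(\Gamma'_\infty\backslash\{\textstyle\prod v_j>1\}\big)/\vol(\Gamma'\backslash\Hc^n)=w\rho/\vol(\Gamma'\backslash\Hc^n).
\]
Its integral against $f_1\bar f_2\prod v_j$ unfolds to $w\,\Gamma(s)^n(4\pi)^{-ns}D(s)$. Now insert Siegel's formula $\vol(\Gamma\backslash\Hc^n)=2\pi^{-n}d_k^{3/2}\zeta_k(2)$.
\end{proof}

\subsection{Zeta Values and the Rademacher Symbol.}\label{s:zeta}
Write $|z|_F=|\Nc(\Nm z)|$. For $I\subset\{1,\dots,n\}$ put $\chi_I(z)=\prod_{j\in I}\sgn(z_jz_j')$, and write $\chi$ when $I$ is the whole set. These characters are trivial on $k^\times$.

Let $C$ be a coset of a lattice $\Lambda$, preserved by a group $W$ of finite index in the totally positive units of $F$. By counting lattice points as in \cite[Ch.~VI]{La}, the series
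\begin{equation}\label{e:hecke}
\sum_{z\in(C\setminus0)/W}\chi_I(z)|z|_F^{-s}
\end{equation}
converges absolutely for $\mathrm{Re}\,s>1$ and continues past $s=1$. It is holomorphic there if $I\ne\emptyset$. If $I=\emptyset$, it has a simple pole with residue $\vol(\{|z|_F\le1\}/W)/\vol(\Lambda)$.

The \emph{content} $\cf_\Lambda(z)$ of $z\in F^\times$ is the smallest fractional ideal $\cf$ of $k$ with $z\in\cf\Lambda$. The height $H_\Lambda(z)=|z|_F/\Nc\cf_\Lambda(z)^2$ depends only on the line $kz$. If $E$ preserves $\Lambda$, put
\begin{align*}
Z(\Lambda,s)&=\zeta_k(2s)\sum_{z\in F^\times/k^\times E}\frac{\chi(z)}{H_\Lambda(z)^{s}}=\sum_{[\cf]\in\mathrm{Cl}(k)}\Nc\cf^{2s}\sum_{z\in(\cf\Lambda\setminus0)/\ok^\times E}\frac{\chi(z)}{|z|_F^{s}},\\
\Psi(\Lambda)&=6\pi^{-2n}\vol(\Lambda)\,Z(\Lambda,1).
\end{align*}
In general, compute $\Psi(\Lambda)$ with a subgroup $E_1$ of finite index that preserves $\Lambda$, and divide by $[E:E_1]$.

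The inner sums are Shimizu $L$-series. Their functional equation turns $\Psi(\Lambda)$ into a rational combination of partial zeta values at $s=0$. These are rational and are given by Shintani's finite formula \cite{Sn}. By \cite{ADS,Mu}, the normalized values of Shimizu $L$-series are signature defects of Hilbert modular cusps.

Let $k=\Qb$, and suppose $E=\varepsilon^\Zb$, with $\varepsilon>1$, preserves $\Lambda$. Choose a basis of $\Lambda$ with $\omega_1\omega_2'>\omega_1'\omega_2$, and write $\varepsilon\omega_1=a\omega_1+b\omega_2$ and $\varepsilon\omega_2=c\omega_1+d\omega_2$. Meyer's theorem \cite{Me,Za} identifies $\Psi(\Lambda)$ with the Rademacher symbol:
\[
\Psi(\Lambda)=\frac{a+d}c-12\sgn(c)\,s(a,|c|)-3\sgn(c(a+d)),
\]
where $s(\cdot,\cdot)$ is the Dedekind sum.

\section{Calculations}\label{s:calc}

\subsection{Vectors of Equal Norm.}

\begin{lemma}\label{l:pairs}
\begin{enumerate}
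\item Let $z\in\Oc_\pr$ be primitive and $x\in F_\pr$. If $xz,xz'\in L_\pr^\vee$, then $x\in\mf^{-1}L_\pr$. The conditions $xz\in L_\pr^\vee$ and $x(z-z')\in L_\pr$ hold together exactly when $x\in L_\pr^\vee$.
\item Let $x\in L_\pr$ be primitive and $z\in F_\pr$. If $xz,xz'\in L_\pr^\vee$, then $z\in\mf^{-1}\Oc_\pr$. The conditions $xz\in L_\pr^\vee$ and $x(z+z')\in L_\pr$ hold together exactly when $z\in\theta^{-1}\Oc_\pr$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $z=\alpha+\beta\omega$, so that $z-z'=\beta\theta$. One of $\beta,z$ is a unit. Hence $\theta\in z\Oc_\pr+z'\Oc_\pr$, which gives the first claim. The two conditions say that $xz$ and $x\beta$ lie in $L_\pr^\vee$, which gives the second.

(2) Extend $x$ to a basis as in \S\ref{s:lat}. Then $xz\in L^\vee_\pr$ means that $\Tr(za)$ and $\Tr(z\omega)$ are integral. If also $xz'\in L_\pr^\vee$, then $\Tr(z\omega')$ is integral. The $\ok_\pr$-span of $a,\omega,\omega'$ is an ideal of $\Oc_\pr$ containing $\theta$. So $z\theta\in\theta^{-1}\Oc_\pr$, which is the first claim. Since $x$ is primitive, the two conditions say that $\Tr(z)$ and $\Tr(z\omega)$ are integral.
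\end{proof}

\subsection{Sums over Lines.}

\begin{lemma}\label{l:prim}
Let $I\neq\emptyset$, and let $C$ be a class in $\Lambda/\mf\Lambda$ preserved by $W$. The part of \eqref{e:hecke} with $\cf_\Lambda(z)=\ok$ is holomorphic at $s=1$.
\end{lemma}

\begin{proof}
We may assume that $C$ is primitive at the primes dividing $\mf$. The series is then the sum, over integral ideals $\af$ prime to $\mf$, of $\mu(\af)$ times the series \eqref{e:hecke} for $C\cap\af\Lambda$. The latter is $\Nc\af^{-2s}$ times a function that depends only on the ray class of $\af$ modulo $\mf$. So we have a finite combination of series \eqref{e:hecke}, with coefficients holomorphic for $\mathrm{Re}\,s>\frac12$.
\end{proof}

A line $kz$ \emph{reduces} to the point of $\Pb(\Lambda)$ spanned by $kz\cap\Lambda$.

\begin{lemma}\label{l:lines}
Suppose $E$ preserves $\Lambda$ and acts trivially on $\Lambda/\mf\Lambda$. For $\ell\in\Pb(\Lambda)$, let $Z_\ell(\Lambda,s)$ be the sum of $\chi(z)H_\Lambda(z)^{-s}$ over the $z\in F^\times/k^\times E$ that reduce to $\ell$. Then
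\[
Z_\ell(\Lambda,1)=\frac{\pi^{2n}\,\Psi(\Lambda,\ell)}{6\zeta_k(2)\vol(\Lambda)},\qquad\text{and hence}\qquad\sum_\ell\Psi(\Lambda,\ell)=\Psi(\Lambda).
\]
\end{lemma}

\begin{proof}
Put $\Lambda_\af=\ok\ell+\af\Lambda$ for $\af\mid\mf$. Let $\bfr$ be the greatest divisor of $\mf$ modulo which $kz$ reduces to $\ell$. Working in local bases that contain $\ell$, one finds $\cf_{\Lambda_\af}(z)=\af^{-1}(\af+\bfr)\cf_\Lambda(z)$. Thus
\[
\sum_{\af\mid\mf}\mu(\mf/\af)\Nc\af^{2s}H_{\Lambda_\af}(z)^{-s}=H_\Lambda(z)^{-s}\sum_{\af\mid\mf}\mu(\mf/\af)\Nc(\af+\bfr)^{2s}.
\]
The last sum is $\Delta^{2s}\prod_{\pr\mid\mf}(1-\Nc\pr^{-2s})$ if $\bfr=\mf$, and is zero otherwise. Multiply by $\chi(z)$, sum over $z$ and let $s\to1$. Since $\vol(\Lambda_\af)=\Nc\af\cdot\vol(\Lambda)$, we obtain the expression \eqref{e:Psiz}.
\end{proof}

\subsection{Level Sets in a Local Coset.}
This subsection is needed only for Theorems \ref{t:zero} and \ref{t:coset}. Let $T$, $T_\pr$ and $\hat T$ be the groups of elements of relative norm one in $F$, $F_\pr$ and $\hat F$. Fix $C=L_\pr+h$, and let $K_C$ be its stabilizer in $T_\pr$. For $x\in C^\times=C\cap F_\pr^\times$, put
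\[
J(x)=\{t\in T_\pr:tx\in C\}.
\]
We say that $\pr$ has \emph{type I} if $h\notin\kappa L_\pr^\vee$, and \emph{type II} otherwise.

Write $A=\Oc_{L,\pr}=\ok_\pr[\omega_0]$ and $\theta_0=\omega_0-\omega_0'$. Multiplying $C$ and $x$ by the same element of $F_\pr^\times$ does not change $J(x)$. So in this subsection we normalize $\kappa L_\pr^\vee$ to be $A$. Then $C=h+\theta_0A$.

\begin{lemma}\label{l:types}
For type I, every $x\in C^\times$ has
\[
J(x)=K_C=\{z'/z:\ z=1+\beta\omega_0,\ \beta\in\ok_\pr,\ \beta h\in A\}.
\]
For type II, we have $C'=C$ and $J(x)=\{z'/z: z\text{ divides }x\text{ in }A\}$.
\end{lemma}

\begin{proof}
Write $t=z'/z$ with $z=\alpha+\beta\omega_0$ primitive. Then $t-1=-\beta\theta_0/z$, so $t\in J(x)$ if and only if $\beta x\in zA$. One of $\beta,z$ is a unit. If $x\in A$, the condition is therefore $x\in zA$, and moreover $x-x'\in\theta_0A$. If $x\notin A$, the condition forces $\beta\in\pr$ and becomes $\beta h\in A$. This does not depend on $x$, so $J(x)$ preserves $C$.
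\end{proof}

\begin{lemma}\label{l:II}
Let $k=\Qb$, let $p$ have type II, and let $S$ be as in Theorem \ref{t:coset}.
\begin{enumerate}
\item If $p\notin S$, then for each character $\xi$ of $T_p/K_C$ there is $x\in C^\times$ with $\int_{J(x)}\xi(t)\,dt\ne0$.
\item If $p\in S$, then for each $x\in C^\times$ there is a compact open subgroup $B$ with $J(x)=B\cup(x'/x)B$ and $J(x')=B\cup(x/x')B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds whenever some $x$ has $J(x)=K_C$. If $C=\theta_0A$, take $x=\theta_0$. Otherwise $p$ divides $\Delta/\kappa^2$, and $A=\Zb_p[\delta]$ with $\delta^2=d=\Delta/4\kappa^2$. Write $h=X_0+Y_0\delta$, so that $C=h+2\delta A$. Absolute values below are $p$-adic.

\emph{Step 1.} For $r>|d|^{1/2}$, the set $B_r=\{z'/z:z=1+a\delta,\ |a|\le1/r\}$ is a compact open subgroup. We claim that if $x=X+Y\delta\in C^\times$ and $|X|>|d|$, then
\begin{equation}\label{e:two}
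J(x)=B_r\cup(x'/x)B_r,\qquad r=\max(|Y|,|X|^{1/2}).
\end{equation}
Passing to the complementary divisor acts on $J(x)$ by $t\mapsto(x'/x)t^{-1}$. Suppose $x=(\alpha+\beta\delta)(\alpha_1+\beta_1\delta)$ in $A$, with $|\alpha|\ge|\alpha_1|$. Then $|\alpha\alpha_1|=|X|$ and $|Y|\le|\alpha|$. So $|\alpha|\ge r$, and the first factor gives an element of $B_r$.

Conversely, an element of $B_r$ comes from a unit, or from $z=\alpha+\delta$ with $r\le|\alpha|<1$. In the second case, both coordinates of $xz'=(X\alpha-dY)+(Y\alpha-X)\delta$ have absolute value at most $|\alpha|^2=|\Nm z|$. So $z$ divides $x$, and \eqref{e:two} follows. This proves (2), because $2h\notin2\delta A$ means $|X_0|>|d|$.

\emph{Step 2: $p$ odd.} Here $|X_0|>|d|$, and $X_0+Y\delta\in C$ for all $Y\in\Zb_p$. We need an $x$ for which $\xi$ is trivial on the group $B_r$ in \eqref{e:two} and $\xi(x'/x)\ne-1$. If $\xi$ is trivial on $B_r$ for $r=|X_0|^{1/2}$, take $x=X_0$.

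Otherwise, since $B_1\subset K_C$, there is $i\ge0$ with $p^{-2i-2}\ge|X_0|$ such that $\xi$ is trivial on $B_{p^{-i}}$, while $\xi(z'/z)\ne1$ for some $z=1+a\delta$ with $|a|=p^{i+1}$. Take $x=X_0+Y\delta\in C^\times$ with $|Y|=p^{-i}$. Then
\[
xz=(X_0+daY)+(Y+aX_0)\delta,\qquad|daY|\le|X_0|,\quad|aX_0|<|Y|.
\]
After changing the sign of $a$ if necessary, $|X_0+daY|=|X_0|$. A $\Zb_p^\times$-multiple of $xz$ then has the form $x_1=X_0+Y_1\delta$ with $|Y_1|=p^{-i}$. Since $\xi(x_1'/x_1)\ne\xi(x'/x)$, one of $x,x_1$ is as required.

\emph{Step 3: $p=2\notin S$.} If $|X_0|>|d|$, then $d\equiv2\bmod4$ and $X_0$ is odd. So $C$ consists of units, and $J(x)=K_C$. Otherwise $C=\delta(y+2A)$ with $y\in A\setminus2A$. If $y$ is a unit, $C$ is an orbit of the group $1+2A$, and again $J(x)=K_C$.

There remains $C=\delta(M\setminus2A)$, where $M$ is the maximal ideal of $A$. This set is stable under $A^\times$. If $d\equiv2,3\bmod4$, then $M^2=2A$ and $C$ is a single $A^\times$-orbit. In the other cases $M=2A_1$, where $A_1$ is the order containing $A$ with index two.

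If $4\mid d$, then $[A_1^\times:A^\times]=2$. The elements of $C$ with the largest $|\Nm x|$ form the single $A^\times$-orbit $2\delta(A_1^\times\setminus A^\times)$, and they have $J(x)=K_C$.

If $d\equiv1\bmod4$, then $C=\{2y:y\in A_1,\ \Tr y\text{ odd}\}$. As $M^2\subset2A$, each $x\in C^\times$ is irreducible in $A$, so $J(x)=K_C\cup(x'/x)K_C$. Both $2y$ and $2y^2$ lie in $C$, and $\xi(y'/y)$ and its square are not both $-1$.
\end{proof}

\section{Proof.}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Replacing $E$ by a subgroup multiplies both sides of \eqref{e:gram} by the square of the index. So assume $E\subset1+\mf\Oc$. Let $U$ be the group of totally positive units of $k$ congruent to $1$ modulo $\mf$. Then $UE$ has finite index in the units of $F$.

Let $D(s)$ be the series of Lemma \ref{l:RS} for $\vartheta_{h_1}$ and $\vartheta_{h_2}$. The condition $Q(\lambda)\gg0$ is detected by $2^{-n}\sum_I\chi_I(\lambda)$. Hence $D=2^{-n}\sum_ID_I$, where
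\[
D_I(s)=\sum\sgn(\lambda_1\lambda_2)\,\chi_I(\lambda_1)\,|\Nc Q(\lambda_1)|^{-s}.
\]
Here $(\lambda_1,\lambda_2)$ runs over the pairs in $(L+h_1)\times(L+h_2)$ of equal nonzero norm, with $\lambda_1$ taken modulo $UE$ and $\lambda_2/\lambda_1\in T$ modulo $E$.

Suppose first that the complement $I^c$ is not empty. The map $z\mapsto z'/z$ identifies $F^\times/k^\times E$ with $T/E^2$, and $[E:E^2]=2^n$. Writing $(\lambda_1,\lambda_2)=(xz,xz')$, we have $\sgn(\lambda_1\lambda_2)=\chi(z)$. Therefore
\[
D_I(s)=\frac{\Nc(N)^s}{2^n}\sum_{z\in F^\times/k^\times E}\frac{\chi_{I^c}(z)}{|z|_F^s}\sum_{x\in(X(z)\setminus0)/UE}\frac{\chi_I(x)}{|x|_F^s},
\]
where $X(z)=\{x:xz\in L+h_1,\ xz'\in L+h_2\}$.

Fix integral representatives of $\mathrm{Cl}(k)$ prime to $\mf$, and scale $z$ so that $\cf=\cf_\Oc(z)$ is one of them. The outer sum is then $[\ok^\times:U]^{-1}$ times a sum over such $z$ modulo $UE$. By Lemma \ref{l:pairs}(1), $X(z)$ lies in $\cf^{-1}\mf^{-1}L$. It is thus a union of $w_0(z)$ cosets of $\cf^{-1}L$, and it depends only on $\cf$ and on $z$ modulo $\mf\cf\Oc$.

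So $D_I$ is a finite combination of products of a series from Lemma \ref{l:prim}, with $\Lambda=\cf\Oc$, and a series \eqref{e:hecke}. In particular it converges absolutely for $\mathrm{Re}\,s>1$. The first factor is holomorphic at $s=1$, and the second has a pole only if $I=\emptyset$.

To find the residue, use the coordinates $\nu_j=|Q(x)_j|$ and $r_j=\frac12\log|x_j/x_j'|$ on each of the $4^n$ orthants. Then $dx_j\,dx_j'=N_j\,d\nu_j\,dr_j$. The group $U$ acts on $\nu$ through $U^2$, and $E$ translates $r$ by $\log E$. Hence $\vol(\{|x|_F\le1\}/UE)=4^n\rho R$. As $\vol(\cf^{-1}L)=\Nc\cf^{-2}\vol(L)$, we get
\[
\Res_{s=1}D_\emptyset=\frac{2^n\rho R\,\Nc(N)}{\vol(L)}\sum_{z\in\Pb(\Oc)}w_0(z)Z_z(\Oc,1).
\]

If $I$ is the whole set, write $(\lambda_1,\lambda_2)=(xz,-xz')$ instead. Then $\lambda_1/\lambda_2'=-x/x'$, and this ratio may replace $\lambda_2/\lambda_1$ as the variable in $T/E$. The sign in $D_I$ is $(-1)^n\chi(x)$. We put the sum over $x\in F^\times/k^\times E$ outside, and repeat the argument with Lemma \ref{l:pairs}(2). This gives
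\[
\Res_{s=1}D_I=(-1)^n\frac{2^n\rho R\,\Nc(N)}{\vol(\Oc)}\sum_{x\in\Pb(L)}w_1(x)Z_x(L,1).
\]
By Lemma \ref{l:lines} and \eqref{e:vol}, the residue of $D$ is the bracket in \eqref{e:gram} times $\pi^{2n}\rho R/(6\zeta_k(2)d_k\Delta)$. Lemma \ref{l:RS} now yields \eqref{e:gram}.

Finally, sum over $h_1=h_2$. By the second claims in Lemma \ref{l:pairs}, each weight $w_0(z)$ and $w_1(x)$ sums to $\Delta$. So \eqref{e:norm} follows from Lemma \ref{l:lines}.
\end{proof}

For the other two theorems, fix $h$ and put $\hat C=\prod C_\pr$, where $C_\pr=L_\pr+h$. Let $K=\prod K_\pr\subset\hat T$ be a compact open subgroup preserving $\hat C$. Let $T^+$ be the kernel of $\sgn$ on $T$, which has index two. Put $G_K=\hat T/T^+K$. This is a finite group, and we write $\iota$ for the class of $T\setminus T^+$.

For an idele $x\in\hat C$, put $J(x)=\prod J(x_\pr)$. Let $j(x)=\prod j_\pr(x_\pr)\in\Zb[G_K]$ be the sum of the classes of the finitely many cosets in $J(x)/K$. Define $\sigma(x)\in\hat T$ as follows. For type I, put $\sigma_\pr=x_\pr/x_\pr'$. For type II, fix any $\sigma_\pr\in T_\pr$ with $\sigma_\pr C_\pr'=C_\pr$. By Lemma \ref{l:types}, $y/y'$ will do for any generator $y$ of $\kappa L_\pr^\vee$.

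\begin{prop}\label{p:crit}
We have $\vartheta_h=0$ if and only if $(1-\iota)(1+\sigma(x)^{-1})\,j(x)=0$ for every idele $x\in\hat C$.
\end{prop}

\begin{proof}
We may assume $E\subset K$. Let $\varphi$ be the characteristic function of $\hat C$, and let $a(\nu)$ be the coefficients of $\vartheta_h$. For $y\in\hat F^\times$, consider the finite sum
\[
b(y)=\sum_{t\in T/E}\sgn(t)\big(\varphi(ty)+\varphi(ty')\big).
\]
We first show that $\vartheta_h=0$ if and only if $b=0$. By weak approximation, each totally positive value of $Q$ is $Q(\lambda)$ for a totally positive $\lambda$. For such $\lambda$,
\[
a(Q(\lambda))=\sum_{t\in T/E}\sgn(t)\varphi(t\lambda)=\tfrac12b(\lambda).
\]
So $b=0$ implies $\vartheta_h=0$.

Conversely, let $y$ be given. Choose a compact open subgroup $W=W'$ of $\hat F^\times$ preserving $\hat C$. By Dirichlet's theorem for ray classes, there are infinitely many split primes $\mathfrak q=\mathfrak Q\mathfrak Q'$ of $k$ such that $y\varpi W$ contains a totally positive $\lambda\in F$. Here $\varpi$ is a uniformizer at $\mathfrak Q$. Choose $\mathfrak q$ so that $C_{\mathfrak q}$ is the maximal order and $y_{\mathfrak q}$ is a unit.

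If $\varphi(t\lambda)\ne0$, then $t$ has valuation $0$ or $-1$ at $\mathfrak Q$. In the first case $\varphi(t\lambda)=\varphi(ty)$. In the second, $t\lambda=t_1\lambda'$ with $t_1\in T$ a unit at $\mathfrak q$ of the same sign, and $\varphi(t\lambda)=\varphi(t_1y')$. Only units at $\mathfrak q$ contribute to $b(y)$, so $b(y)=a(Q(\lambda))$. Thus $\vartheta_h=0$ implies $b=0$.

The function $b$ is supported on the ideles $gx$ with $g\in\hat T$ and $x\in\hat C$. By Lemma \ref{l:types} and the choice of $\sigma$, we have $\{t:tx'\in\hat C\}=\sigma(x)J(x)^{-1}$. Replacing $t$ by $t^{-1}$ in the second half of $b$ gives
\[
b(gx)=\sum_{t\in T/E}\sgn(t)\big(1_{J(x)}+1_{\sigma(x)^{-1}J(x)}\big)(tg).
\]
This is $[T^+\cap K:E]$ times the coefficient of $g$ in $(1-\iota)(1+\sigma(x)^{-1})j(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zero}]
Take $K=\{u/u':u\in\hat\Oc^\times\}$. It preserves every coset in $L^\vee/L$, since $u-u'\in\theta\Oc_\pr$ locally. The map $y\mapsto y/y'$ identifies $G$ with $G_K$, and $\iota$ is the class of the elements of negative absolute norm. So (a) says that $\iota=1$, and then $\vartheta_L=0$ by Proposition \ref{p:crit}. If (b) holds, take $\sigma_\pr=z/z'$ for $\pr\nmid\kappa$. The other components do not affect the class of $\sigma(x)$, so this class is $\iota$. Again $\vartheta_L=0$.

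Conversely, suppose $\vartheta_L=0$ and $\iota\ne1$. Let $x$ be an idele that is primitive in $L_\pr^\vee$ for $\pr\mid\kappa$ and generates $L_\pr^\vee$ over $\Oc_\pr$ for $\pr\nmid\kappa$. Take $h\equiv x\bmod\hat L$. Lemma \ref{l:types} and $\Oc=\ok+\kappa\Oc_L$ give $J(x)=K$, and we may take $\sigma(x)=x/x'$. By Proposition \ref{p:crit}, the class of $x$ in $G$ is $\iota$.

For $\pr\mid\kappa$, the component $x_\pr$ can be chosen in any class of $F_\pr^\times/k_\pr^\times$. Hence $F_\pr^\times$ has trivial image in $G$. Taking for $x$ a generator of $\hat L^\vee$ over $\hat\Oc_L$ gives the rest of (b).

For the estimate, let $\kappa=\ok$ and $\vartheta_L\ne0$, so that $\iota\ne1$. Write $\hat L=y\hat\Oc$. The height $H_\Oc$ extends to $Y=\hat F^\times/\hat k^\times\hat\Oc^\times$, and
\[
H_L(z)/\vol(L)=H_\Oc(z/y)/\vol(\Oc).
\]
The equality $J(x)=K$ above shows that the largest $E$ is the totally positive part of $T\cap K$. So the kernel $(T\cap K)/E^2$ of $F^\times/k^\times E\to Y$ has order $e\le4^n$. For a character $\xi$ of $G$ with $\xi(\iota)=-1$, put
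\[
\mathcal L(\xi)=\lim_{s\to1^+}\zeta_k(2s)\sum_{w\in Y}\xi(w)H_\Oc(w)^{-s}.
\]
The Euler factors of this series are real, because conjugation inverts $Y$ and preserves $H_\Oc$. Orthogonality of characters gives
\[
\Psi(\Oc)+(-1)^n\Psi(L)=\frac{6ed_k\sqrt\Delta}{\pi^{2n}}\cdot\frac2{|G|}\sum_{\xi(\iota)=-1}\big(1+(-1)^n\mathrm{Re}\,\xi(y)\big)\mathcal L(\xi).
\]
The coefficients $1+(-1)^n\mathrm{Re}\,\xi(y)$ are nonnegative, and their average is $0$, $1$ or $2$. It is not $0$, since $\vartheta_L\ne0$. So it suffices to show $\Delta^{-\epsilon}\ll\mathcal L(\xi)\ll\Delta^\epsilon$.

At $\pr\nmid\mf$, the Euler factor of $\mathcal L(\xi)$ is that of the Hecke $L$-function $L(s,\xi)$, and it is positive. At $\pr\mid\mf$, the local sum of $H_\Oc^{-1}$ is the measure of the primitive vectors of $\Oc_\pr$ divided by that of $\Oc_\pr^\times$, namely $1+\Nc\pr^{-1}$. So the twisted local sum is within $\Nc\pr^{-1}$ of $1$. Therefore $\mathcal L(\xi)$ is positive and agrees with $|L(1,\xi)|$ up to a factor $\Delta^{o(1)}$.

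The conductor of $\xi$ divides $\mf$, and $F$ has discriminant at most $d_k^2\Delta$. We conclude with the standard bounds $\Delta^{-\epsilon}\ll|L(1,\xi)|\ll\Delta^\epsilon$. For real $\xi$ they are the Brauer--Siegel theorem \cite[Ch.~XVI]{La}. For the others they follow from the classical zero-free region \cite{Fo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coset}]
Take $K_p=K_{C_p}$, and put $j_S=\prod_{p\in S}j_p$. Apply a character $\xi$ of $G_K$ to the condition in Proposition \ref{p:crit}. By Lemma \ref{l:II}(1), the components $x_p$ with $p\notin S$ can be chosen so that $\xi(j_p(x_p))\ne0$, with $x_p=1$ for almost all $p$. They do not affect $\sigma(x)$. Hence $\vartheta_h=0$ if and only if
\begin{equation}\label{e:S}
(1-\iota)(1+\sigma(x)^{-1})j_S(x)=0\qquad\text{for all }x\in\textstyle\prod_{p\in S}C_p^\times.
\end{equation}

An odd isometry has the form $y\mapsto ty$ or $y\mapsto ty'$ with $t\in T\setminus T^+$. Let $\lambda\ne0$, and put $J=\prod_{p\in S}J(\lambda_p)\times\prod_{p\notin S}K_p$. The isometry satisfies the condition of the theorem for $\lambda$ exactly when $t\in J$, respectively $t\in\sigma(\lambda)J^{-1}$. For $\lambda=0$ one can take $g=-1$. Now $L+h$ is dense in $\prod_{p\in S}C_p$, and $\sigma$ and $j_S$ are locally constant in $\Zb[G_K]$. So the condition of the theorem says that
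\begin{equation}\label{e:supp}
\iota\text{ occurs in }(1+\sigma(x)^{-1})j_S(x)\qquad\text{for all }x\in\textstyle\prod_{p\in S}C_p^\times.
\end{equation}
The identity always occurs there, so \eqref{e:S} implies \eqref{e:supp}.

Assume \eqref{e:supp}, and write $\sigma$ for $\sigma(x)^{-1}$. If all primes of $S$ have type I, then $j_S=1$. Thus $\iota\in\{1,\sigma\}$, and \eqref{e:S} holds.

Otherwise $j_S=j_2$. By Lemma \ref{l:II}(2), this is a positive multiple of $(1+u)\sum_{b\in\bar B}b$, for some $u\in G_K$ and a subgroup $\bar B$. Another choice of $x_2$ replaces $u$ by $u^{-1}$ and keeps $\bar B$ and $\sigma$. So in $G_K/\bar B$,
\[
\iota\in\{1,u,\sigma,\sigma u\}\cap\{1,u^{-1},\sigma,\sigma u^{-1}\}.
\]
Since $\iota^2=1$, either $\iota\in\{1,u,\sigma\}$, or $u^2=1$ and $\sigma=\iota u$. In each case $(1-\iota)(1+\sigma)(1+u)=0$, which gives \eqref{e:S}.
\end{proof}

In the last two examples, $F=\Qb(\sqrt3)$ and $\varepsilon=2+\sqrt3$. In both, $\vartheta_h=0$ although no odd isometry preserves $L+h$.

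\begin{exmp}\label{x:2}
Let $L=12\Zb+2\sqrt3\,\Zb$, $N=12$ and $h=1+\sqrt3$. Then $\kappa=1$, $\Delta=48$ and $S=\{2\}$. The unit $\varepsilon$ permutes the numbers $a+b\sqrt3$ with $ab$ odd and $3\nmid a$. It changes the sign of $a$ modulo $3$, and $\varepsilon^2$ multiplies $a$ by $7$ modulo $12$. So $a$ runs through $(\Zb/12)^\times$ with period four along each orbit. Hence $\vartheta_h=\vartheta_{-h}=-\vartheta_h$.

The isometries of $L$ are generated by $-1$, $\varepsilon^2$ and conjugation. The odd ones multiply $a$ by $-1$ or $-7$ modulo $12$, so none preserves $L+h$.
\end{exmp}

\begin{exmp}\label{x:5}
Let $L=5\Zb+25\sqrt3\,\Zb$, $N=5$ and $h=1+\sqrt3$. Then $S=\{5\}$. The unit $\varepsilon^3=26+15\sqrt3$ cyclically permutes the five cosets of $L$ in $h+5\Zb[\sqrt3]$. Their union is preserved by the odd isometry $\lambda\mapsto-\varepsilon\lambda'$, so $\vartheta_h=0$. The odd isometries of $L$ act modulo $5$ as $\lambda\mapsto-\lambda$ or $\lambda\mapsto-\lambda'$, and neither fixes $h$.

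Now write $5\lambda=a+b(9+5\sqrt3)$, which has norm $a^2+18ab+6b^2$. In the terminology of \cite{Po}, the orbit of $(-4,1)$ modulo $25$ is
\[
\{(a,b):\ b\equiv1\bmod5,\quad a+9b\equiv\pm5\bmod25\}.
\]
It is admissible and asymmetric, and the ratio $1/6$ of the outer coefficients is not a square. The non-vanishing of the series of such an orbit is left open in \cite[\S2.1]{Po}. By \cite[\S1.3]{Po}, this one is a multiple of $\vartheta_h(125\tau)$, so it is zero.
\end{exmp}

\end{document}
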